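\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nil}{\mathrm{Nil}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Complete multigraphs with bounded mean curvature]{On complete
multigraphs with bounded mean curvature in Killing submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal bound on the mean curvature, not assumed constant, which
forces a complete surface transversal to the fibers of a Killing submersion to
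be a graph. Over a Hadamard surface of curvature at most $\kappa$, with unit
Killing field, the pointwise inequality $4H^2+\kappa\leq0$ suffices, and this
is sharp in the spaces $\E(\kappa,\tau)$. For critical constant mean curvature
in $\E(\kappa,\tau)$, we also show that transversality follows from stability
and area growth of order less than four, vertical cylinders apart. In
particular, area-minimizing surfaces in $\Nil_3$ are vertical planes or entire
graphs.
\end{abstract}

\maketitle

\section{Introduction}

Much of the theory of constant mean curvature surfaces in the homogeneous
spaces $\E(\kappa,\tau)$, $\kappa\neq4\tau^2$, rests on the fact that they
fiber over the simply connected surface of curvature $\kappa$, with bundle
curvature $\tau$ (see~\cite{Dan}). They are examples of \emph{Killing
submersions}: Riemannian submersions $\pi:\E\to(M,g)$ from a $3$-manifold onto
a connected surface whose fibers are the integral curves of a complete Killing
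field $\xi$ without zeros (see~\cite{LM}). The length $\mu=|\xi|$ is a function
on $M$, and equals $1$ in $\E(\kappa,\tau)$. We will always assume that both
$g$ and $\hat g=\mu^2g$ are complete. No condition is imposed on the bundle
curvature.

All surfaces will be smooth, connected and without boundary. An immersed
surface $\Sigma$ in $\E$ is a \emph{multigraph} if it is transversal to $\xi$.
Equivalently, its angle function $\nu=\langle N,\xi\rangle$ never vanishes, $N$
being a unit normal, or $\pi:\Sigma\to M$ is a local diffeomorphism. It is a
\emph{graph} if this map is also injective, and an \emph{entire} graph if it is
bijective. The following is known about complete multigraphs with
\emph{constant} mean curvature $H$ in $\E(\kappa,\tau)$.
\begin{itemize}
\item If $4H^2+\kappa>0$, they are slices of $\s^2(\kappa)\times\R$
  (Espinar and Rosenberg~\cite{ER}, who also treat other products $M\times\R$;
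  Manzano, P\'erez and Rodr\'\i guez~\cite{MaPR}).
\item If $4H^2+\kappa=0$, they are entire graphs (Hauswirth, Rosenberg and
  Spruck~\cite{HRS}, Daniel and Hauswirth~\cite{DH}, Fern\'andez and
  Mira~\cite{FM}; see~\cite[Theorem~1]{MR} for this statement).
\item If $4H^2+\kappa<0$, they are graphs (Manzano and
  Rodr\'\i guez~\cite{MR}).
\end{itemize}

The last result is the closest to ours. Its proof uses curvature estimates for
stable surfaces, analytic continuation and the geometry of curves of constant
curvature in $\h^2$. We will see that the graph property requires neither
constant mean curvature nor a homogeneous ambient space. It depends only on a
bound for $|H|$, and the exact bound can be read off from the base.

Given a continuous function $\lambda:M\to[0,\infty)$, a \emph{$\lambda$-curve}
is a unit-speed $C^{1,1}$ curve in $(M,\hat g)$ whose geodesic curvature is
almost everywhere at most $\lambda$ in absolute value. A
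\emph{$\lambda$-loop} is a $\lambda$-curve of positive length whose endpoints
coincide; a corner is allowed there.

\begin{theorem}\label{thm:main}
Let $\pi:\E\to M$ be a Killing submersion and let $\lambda:M\to[0,\infty)$ be
continuous.
\begin{enumerate}
\item[a)] If $M$ contains no $\lambda$-loop, then every complete multigraph
  whose mean curvature function satisfies $2|H|\leq\mu\lambda$ is a graph over
  a simply connected domain.
\item[b)] If $M$ contains a $\lambda$-loop, then for every continuous function
  $\lambda'>\lambda$ there is a complete multigraph with $2|H|<\mu\lambda'$
  which meets some fiber in two different points.
\end{enumerate}
\end{theorem}

One cannot ask for $2|H|\leq\mu\lambda$ in b): the great circles of $\s^2$ are
$0$-loops, yet the complete minimal multigraphs of $\s^2\times\R$ are slices.
The next statement contains the theorem of Manzano and Rodr\'\i guez as the
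case in which $\E=\E(\kappa,\tau)$ and $H$ is constant.

\begin{corollary}\label{cor:hadamard}
Suppose that $\mu=1$ and that $M$ is simply connected, with Gauss curvature at
most $\kappa\leq0$. Then every complete multigraph satisfying
$4H^2+\kappa\leq0$ at each point is a graph over a simply connected domain. On
the other hand, for any $\kappa,\tau$ and any $H_0>0$ with $4H_0^2+\kappa>0$,
the space $\E(\kappa,\tau)$ contains a complete multigraph with $|H|<H_0$ which
is not a graph.
\end{corollary}

We now turn to the remaining hypothesis, transversality. An orientable surface
of constant mean curvature is \emph{stable} if the operator $-L$ is
non-negative, where
\[
L=\Delta+|A|^2+\Ric(N)
\]
and $A$ is the shape operator. Multigraphs are stable because $L\nu=0$. It is
conjectured that, for $4H^2+\kappa\geq0$, the only other complete stable
surfaces in $\E(\kappa,\tau)$ are the vertical cylinders with $4H^2+\kappa=0$;
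see~\cite{MaPR} and~\cite[Conjecture~15.28]{MPT}. This was proved for parabolic
surfaces in~\cite{MaPR}. Manzano and Nelli~\cite{MN} dealt with
square-integrable angle function, and Manzano~\cite{Man} has recently
classified the stable surfaces with quadratic area growth. None of these
hypotheses is satisfied by all entire graphs. The one below is, since entire
graphs with $4H^2+\kappa=0$ have at most cubic intrinsic area
growth~\cite{MN}.

\begin{theorem}\label{thm:stable}
Let $\Sigma$ be a complete orientable stable surface with constant mean
curvature $H$ in $\E(\kappa,\tau)$, where $4H^2+\kappa\geq0$. Suppose that the
intrinsic balls centered at some point satisfy $\Area(B_R)=O(R^\alpha)$ as
$R\to\infty$, for some $\alpha<4$. Then either
\begin{enumerate}
\item[a)] $\Sigma$ is a slice of $\s^2(\kappa)\times\R$, or
\item[b)] $4H^2+\kappa=0$ and $\Sigma$ is a vertical cylinder or an entire
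  graph.
\end{enumerate}
\end{theorem}

We have not been able to remove the growth assumption, so the conjecture is not
settled here. The assumption does hold for \emph{area-minimizing} surfaces in
the Heisenberg space $\Nil_3=\E(0,\tau)$. By this we mean properly embedded
surfaces bounding a region whose perimeter cannot be decreased by compactly
supported modifications.

\begin{corollary}\label{cor:min}
The area-minimizing surfaces of $\Nil_3$ are exactly the vertical planes and
the entire minimal graphs.
\end{corollary}

\section{Preliminaries}

In this section and the next, up to the end of the proof of
Proposition~\ref{prop}, $\Sigma$ is a complete multigraph with
$2|H|\leq\mu\lambda$. For a function $f$ without critical points on an open
subset of $M$, we write
\[
k(f)=\dv_{\hat g}\frac{\hat\nabla f}{|\hat\nabla f|_{\hat g}}
\]
for the geodesic curvature of its level curves in $(M,\hat g)$. It is positive
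when the sublevel sets are strictly convex. Since
$\dv_\E X=\mu^{-1}\dv_g(\mu X)$ for the horizontal lift of a vector field $X$
on $M$, the function $F=f\circ\pi$ satisfies
\begin{equation}\label{eq:cyl}
\dv_\E\frac{\nabla F}{|\nabla F|}=\mu\,k(f).
\end{equation}

Our goal is to show that a piece of $\Sigma$ cannot escape to infinity over a
very concave boundary point of its projection. For constant $H$
in $\E(\kappa,\tau)$, this is obtained in~\cite{HRS,MR} by taking limits of
vertical translates. We use instead the following intrinsic lemma, a version of
the energy method for solutions with compact support (compare~\cite{DV}).

\begin{lemma}\label{lem:core}
Let $P=\{x^2+y^2\leq r^2,\ y\geq0\}$, and endow $P^*=P\smallsetminus\{0\}$ with
any smooth Riemannian metric. Suppose that $w\in C^\infty(P)$ vanishes on
$\{y=0\}$, is positive elsewhere, and satisfies $\Delta w\geq1$ on $P^*$. Then
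there is no $\rho\in C^\infty(P^*)$ with $|\nabla\rho|\leq1$ which tends to
$+\infty$ at the origin.
\end{lemma}

\begin{proof}
Suppose that $\rho$ exists. Call $t$ \emph{admissible} if it exceeds the
maximum of $\rho$ on the half-circle and is a regular value of both $\rho$ and
$\rho|_{\{y=0\}}$. Then $\{\rho=t\}$ is a compact $1$-manifold with an odd
number of boundary points on each half of the $x$-axis, so it contains an arc
$\Gamma$ joining the two halves. Let $D(\Gamma)\subset P^*$ be the region
between $\Gamma$ and the origin, and put
\[
E(\Gamma)=\int_{D(\Gamma)}(|\nabla w|^2+w),\qquad
e(\Gamma)=\int_\Gamma(|\nabla w|^2+w).
\]
The field $(w-\ve)_+\nabla w$ vanishes near the $x$-axis and near the origin.
Applying the divergence theorem to it and letting $\ve\to0$ gives
$E(\Gamma)\leq\int_\Gamma w|\nabla w|$. Moreover
$\int_\Gamma\sqrt w\,|\nabla w|\leq e(\Gamma)/2$. As $w$ vanishes at the
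endpoints of $\Gamma$, it follows that $\max_\Gamma w^{3/2}\leq e(\Gamma)$.
Hence
\begin{equation}\label{eq:energy}
E(\Gamma)\leq e(\Gamma)^{4/3}.
\end{equation}

Write $E=E(\Gamma)>0$. By the coarea formula and Sard's theorem, there is an
admissible $t'\in(t,t+4E^{1/4})$ such that the integral of $|\nabla w|^2+w$
over $\{\rho=t'\}\cap D(\Gamma)$ is at most $\frac12E^{3/4}$. The parity
argument, now inside $D(\Gamma)$, shows that this set contains an arc $\Gamma'$
joining the two halves of the axis. By~\eqref{eq:energy},
$E(\Gamma')\leq E/2$.

Iterating, we get arcs $\Gamma_j$ with $E(\Gamma_j)\leq2^{-j}E$, whose levels
are bounded by some $t_\infty<\infty$. A punctured half-disk around the origin
on which $\rho>t_\infty$ lies in every $D(\Gamma_j)$. This contradicts
$E(\Gamma_j)\to0$.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $f$ be a smooth function without critical points on a neighborhood $U$ of
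$\hat x\in M$, with $f(\hat x)=0$ and $k(f)(\hat x)>\lambda(\hat x)$. Let
$\sigma:U\cap\{f>0\}\to\Sigma$ be a continuous map with
$\pi\circ\sigma=\mathrm{id}$. Then there is a sequence $x_n\to\hat x$ such that
$\sigma(x_n)$ converges in $\Sigma$.
\end{lemma}

\begin{proof}
After subtracting from $f$ a small multiple of the squared distance to
$\hat x$, we may assume that $\sigma$ is defined on
$\{f\geq0\}\smallsetminus\{\hat x\}$ near $\hat x$. Take coordinates $(x,y)$
centered at $\hat x$ with $y=f$, and a half-disk $P$ as in
Lemma~\ref{lem:core} on which $k(f)>\lambda$. The map $\sigma$ is smooth, being
a local inverse of $\pi$. We use it to pull back to $P^*$ the metric that $\E$
induces on $\Sigma$.

Let $F=f\circ\pi$. For a unit vector $n$ at a point of $\pi^{-1}(P)$ and a
number $h$ with $2|h|\leq\mu\lambda$ at that point, define
\[
q_1(n,h)=\Delta_\E F-\Hess F(n,n)+2h\langle n,\nabla F\rangle,\qquad
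q_2(n)=|\nabla F|^2-\langle n,\nabla F\rangle^2\geq0.
\]
On $\Sigma$ we have $\Delta_\Sigma F=q_1(N,H)$ and
$|\nabla^\Sigma F|^2=q_2(N)$. If $q_2(n)=0$, then $n=\pm\nabla F/|\nabla F|$,
and~\eqref{eq:cyl} gives $q_1=|\nabla F|(\mu k(f)\pm2h)>0$. Both functions are
invariant under the flow of $\xi$, and the set of pairs $(n,h)$ is compact
modulo this flow. Thus there are $\Lambda,c>0$ with $q_1+\Lambda q_2\geq c$.
Consequently $w=(e^{\Lambda f}-1)/(c\Lambda)$ satisfies $\Delta w\geq1$ on
$P^*$.

If the conclusion failed, $\sigma(x)$ would leave every compact subset of
$\Sigma$ as $x\to\hat x$. Being complete, $\Sigma$ carries a smooth proper
function $\rho\geq0$ with $|\nabla\rho|\leq1$. Then $\rho\circ\sigma$ would
contradict Lemma~\ref{lem:core}.
\end{proof}

\section{The proof of Theorem~\ref{thm:main}}

From now on we endow $\Sigma$ with the metric $\pi^*\hat g$, which is in
general incomplete, and denote by $d$ its distance. The map
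$\pi:\Sigma\to(M,\hat g)$ is a local isometry, through which we regard
$\lambda$ and $k(f)$ as defined on $\Sigma$. Item a) will follow from this
result.

\begin{proposition}\label{prop}
For any two different points $p,q\in\Sigma$, there is a $\lambda$-curve of
length $d(p,q)$ joining $\pi(p)$ and $\pi(q)$.
\end{proposition}

Indeed, if $\pi(p)=\pi(q)$, this curve is a $\lambda$-loop. In the absence of
such loops $\Sigma$ is therefore a graph. The same applies to its universal
cover, so $\Sigma$ is simply connected.

The idea behind Proposition~\ref{prop} is that a shortest path in a manifold
with boundary bends no more than the boundary does, as in the work of
Alexander, Berg and Bishop~\cite{ABB}. We know nothing about the regularity of
the boundary of $\Sigma$, so we will stay at a small distance from it.

Let $\overline\Sigma$ be the metric completion of $(\Sigma,d)$, and let
$\delta(p)\in(0,1]$ be the minimum of $1$ and the distance from $p$ to
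$\overline\Sigma\smallsetminus\Sigma$. The function $\delta$ is $1$-Lipschitz.
By the Hopf--Rinow argument, closed balls centered at $p$ of radius less than
$\delta(p)$ are compact, and all unit-speed geodesics issuing from $p$ are
defined on $[0,\delta(p))$. If $\delta(p)<1$, one of them does not extend to
$[0,\delta(p)]$.

\begin{lemma}\label{lem:concave}
Given a compact set $K\subset M$ and $\ve>0$, there is $t_0\in(0,1)$ with the
following property. Let $p\in\Sigma$ satisfy $\pi(p)\in K$ and $\delta(p)<t_0$.
If $f$ is a smooth function near $p$, without critical points, such that
$\delta>\delta(p)$ on $\{f>f(p)\}$, then $k(f)(p)\leq\lambda(p)+\ve$.
\end{lemma}

\begin{proof}
We may take $f(p)=0$, and we identify a neighborhood of $p$ with one of
$x=\pi(p)$. Put $t=\delta(p)$ and let $\gamma:[0,t)\to\Sigma$ be an
inextendible unit-speed geodesic from $p$. Extend $\gamma'(0)$ to a vector
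field $V$ near $x$ by radial parallel transport, and define
$\Phi(y)=\exp_y(tV(y))\in M$.

As $t\to0$, the $2$-jet of $\Phi$ at $x$ tends to that of the identity,
uniformly for $x\in K$ and for all directions $\gamma'(0)$. Hence, at
$\hat x=\Phi(x)$,
\[
k(f\circ\Phi^{-1})(\hat x)=c_1\,k(f)(p)+c_2,
\]
where $c_1\to1$ and $c_2\to0$ uniformly. We can thus choose $t_0$ so that
$k(f)(p)>\lambda(p)+\ve$ implies $k(f\circ\Phi^{-1})(\hat x)>\lambda(\hat x)$.
Suppose that these inequalities hold.

If $y$ is near $p$ and $f(y)>0$, then $\delta(y)>t$. So the geodesic $\gamma_y$
of $\Sigma$ with initial velocity $V(y)$ is defined on $[0,t]$, and
$\sigma(\Phi(y))=\gamma_y(t)$ defines a continuous section over
$\{f\circ\Phi^{-1}>0\}$ near $\hat x$. By Lemma~\ref{lem:ext}, there are
$y_n\to p$ and $\hat p\in\Sigma$ with $\gamma_{y_n}(t)\to\hat p$. For $s<t$ we
have $\gamma_{y_n}(s)\to\gamma(s)$, whence $d(\gamma(s),\hat p)\leq t-s$. Then
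$\gamma$ extends to $[0,t]$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $K$ be the closed ball of $(M,\hat g)$ with center $\pi(p)$ and radius
$d(p,q)+2$. Fix $\ve\in(0,1)$ and let $t_0$ be given by
Lemma~\ref{lem:concave}. For some $t\in(0,t_0)$, the closed set
$\Sigma_t=\{\delta\geq t\}$ contains a path from $p$ to $q$ of length less than
$d(p,q)+\ve$.

The closed $\frac t2$-neighborhood of a compact subset of $\Sigma_t$ is
compact. By induction, paths in $\Sigma_t$ starting at $p$ and of bounded
length remain in a compact set. The Arzel\`a--Ascoli theorem then provides a
shortest path $c:[0,\ell]\to\Sigma_t$ from $p$ to $q$. It is injective, we
parametrize it by arc length, and $d(p,q)\leq\ell<d(p,q)+\ve$.

\smallskip
\emph{Step 1. If $0<s_0<\ell$ and $f$ is a smooth function near $c(s_0)$,
without critical points and with $k(f)>\lambda+\ve$, then $f\circ c$ does not
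have a local maximum at $s_0$.}

Suppose that it does. Subtracting a constant and a small multiple of the
squared distance to $c(s_0)$, we may assume that the maximum is strict and
equal to $0$. We may further replace $f$ by the signed distance to $\{f=0\}$.
In a small rectangle $Q$ of Fermi coordinates $(\theta,f)$ around $c(s_0)$,
with $\pi(Q)\subset K$, the metric reads $df^2+J^2d\theta^2$, and
$J_f/J=k(f)>\lambda+\ve>0$.

For small $\eta>0$, the component $(s_1,s_2)$ of $\{f\circ c>-\eta\}$
containing $s_0$ gives an arc $C=c([s_1,s_2])\subset Q$ with endpoints on
$\{f=-\eta\}$. Let $I$ be the segment of this level curve between them. Since
$J$ increases with $f$, the segment $I$ is shorter than $C$. It must therefore
contain a point where $\delta<t$.

The Jordan curve $C\cup I$ bounds a closed disk $D\subset Q\cap\{f\geq-\eta\}$.
Choose $t'<t$ so that $\delta<t'$ at some interior point of $D$, and let $z$
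maximize $f$ on $D\cap\{\delta\leq t'\}$. We have $z\notin I$ because
$f(z)>-\eta$, and $z\notin C$ because $\delta(z)<t$. Thus $z$ is interior to
$D$, and $\delta>t'$ on $\{f>f(z)\}$ near $z$. In particular $\delta(z)=t'$,
and Lemma~\ref{lem:concave} gives $k(f)(z)\leq\lambda(z)+\ve$, a contradiction.

\smallskip
\emph{Step 2. The curve $\pi\circ c$ is a $(\lambda+4\ve)$-curve.}

Fix $s_0\in(0,\ell)$ and work in normal coordinates centered at $c(s_0)$, with
their Euclidean norm. Put $\lambda_0=\lambda(c(s_0))$,
$R=(\lambda_0+3\ve)^{-1}$ and $R'=(\lambda_0+2\ve)^{-1}$. In a small
neighborhood of the origin, all Euclidean circles of radius at most $R'$ have
geodesic curvature greater than $\lambda+\ve$.

Let $s_1<s_2$ be so close to $s_0$ that $c([s_1,s_2])$ lies in that
neighborhood and has diameter less than $\min\{R,R'-R\}$. Any closed Euclidean
disk of radius $R$ containing $c(s_1)$ and $c(s_2)$ contains $c([s_1,s_2])$.
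Otherwise the distance to its center would attain along $c$ an interior maximum
in $(R,R')$, against Step~1.

So $c([s_1,s_2])$ lies in the lens bounded by the two short arcs of radius $R$
through its endpoints. For $s_1<s<s_2$, the chords $c(s)-c(s_1)$ and
$c(s_2)-c(s)$ therefore make an angle at most
\[
\vartheta=\arcsin\frac{|c(s_2)-c(s_1)|}{2R}
\]
with $c(s_2)-c(s_1)$. Applying this twice, every chord of $c|_{[s_1,s_2]}$
makes an angle at most $2\vartheta$ with $c(s_2)-c(s_1)$. Hence $c$ is $C^1$
near $s_0$. Letting $s\to s_1$ and $s\to s_2$, we see that the tangents at
$s_1$ and $s_2$ differ by an angle at most $2\vartheta$. Thus $c$ is $C^{1,1}$
near $s_0$, with Euclidean curvature at most $1/R$. Close enough to $s_0$, its
geodesic curvature is at most $\lambda+4\ve$. This proves Step~2.

\smallskip
Finally, let $\ve\to0$. The curves $\pi\circ c$ lie in $K$ and have uniformly
bounded acceleration. A subsequence converges in $C^1$, and weakly-$*$ in
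$W^{2,\infty}$, to a $\lambda$-curve of length $d(p,q)$ from $\pi(p)$ to
$\pi(q)$.
\end{proof}

\begin{proof}[Proof of item b) of Theorem~\ref{thm:main}]
Approximate in $L^1$ the curvature of the given $\lambda$-loop by smooth
functions, preserving the bound up to a small error. Integrate, and restore the
final endpoint by a $C^2$-small perturbation. This yields a smooth loop with
curvature $|k_g|<\lambda'$. Cutting off its curvature beyond the endpoints, we
extend it to a unit-speed curve $\gamma:\R\to(M,\hat g)$ with
$|k_g|<\lambda'$. Both halves of $\gamma$ have infinite $g$-length: each one
either stays in a compact set or leaves every $g$-ball.

Let $n$ be a unit normal along $\gamma$, and lift the map
$(s,t)\mapsto\exp_{\gamma(s)}(t\,n(s))$ to a map $X:\R^2\to\E$. We choose the
lift so that $X(\cdot,0)$ takes different values at the two endpoints of the
loop. If $\phi_z$ denotes the flow of $\xi$, then
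$(s,t,z)\mapsto\phi_z(X(s,t))$ is a local diffeomorphism near $\{t=0\}$, and
the pullback metric does not depend on $z$. The surface $\{t=0\}$ is complete
and, by~\eqref{eq:cyl}, satisfies $2|H|=\mu|k_g|<\mu\lambda'$.

Now consider the surface
\[
t=w(s)\tanh z,\qquad(s,z)\in\R^2,
\]
where $w>0$ is smooth. The function $\tanh$ and its derivatives are bounded.
Hence there is a continuous function $\ve(s)>0$ such that, whenever
$|w|+|w'|+|w''|<\ve$, this surface satisfies $2|H|<\mu\lambda'$ and its induced
metric is at least half that of $\{t=0\}$. Such a $w$ is obtained from a
partition of unity. The resulting surface is complete, and it is transversal to
$\xi=\partial_z$ because $\partial t/\partial z>0$. It contains the curve
$X(\cdot,0)$, which meets a fiber in two different points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hadamard}]
Take $\lambda=\sqrt{-\kappa}$ and suppose that $\gamma$ is a $\lambda$-loop.
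The distance $r$ to its endpoint attains along $\gamma$ a positive interior
maximum, where $\gamma'\perp\nabla r$. By the Hessian comparison theorem,
$\Hess r(\gamma',\gamma')>\lambda$ near that point. Then
$(r\circ\gamma)''\geq\Hess r(\gamma',\gamma')-\lambda>0$ almost everywhere near
the maximum, which is absurd. So item a) of Theorem~\ref{thm:main} applies. If
$H_0>0$ and $4H_0^2+\kappa>0$, the base of $\E(\kappa,\tau)$ contains a circle
of curvature less than $2H_0$, and item b) applies.
\end{proof}

\section{The proof of Theorem~\ref{thm:stable}}

In this section $\Sigma$ carries its induced metric. Rosenberg~\cite{Ros}
proved that a complete orientable stable surface with $3H^2+\kappa>\tau^2$ is a
slice of $\s^2(\kappa)\times\R$ (see also~\cite[Section~3]{MaPR}). This covers
the case $\kappa>4\tau^2$, so after a homothety we may assume
$4\tau^2-\kappa=1$. We write
\[
a=4H^2+\kappa\geq0,\qquad b=2\sqrt{H^2+\tau^2}=\sqrt{1+a}.
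\]

As in~\cite{MaPR}, we will compare $\nu$ with a positive Jacobi function. The
new point is that the test functions built from $\sqrt{\nu^2+\ve}$ produce a
positive term which controls $\int\nu^2$. This makes up for the lack of
parabolicity.

Let $T=\xi-\nu N$, let $J$ be the rotation by $\frac\pi2$ in $T\Sigma$, and let
$A_0$ be the traceless part of $A$. The structure equations~\cite{Dan} are
\[
\nabla_XT=\nu(AX-\tau JX),\qquad\nabla\nu=-AT-\tau JT,\qquad|T|^2=1-\nu^2,
\]
and $\Ric(N)=\kappa-2\tau^2+(4\tau^2-\kappa)\nu^2$. Consequently the vector
field $Z=\frac2b(HT+\tau JT)$ and the potential $V=|A|^2+\Ric(N)$ satisfy
\begin{equation}\label{eq:Z}
\begin{gathered}
|Z|^2=1-\nu^2,\qquad\dv Z=b\nu,\qquad\nabla\nu=-\tfrac b2Z-A_0T,\\
V=|A_0|^2+\tfrac{b^2}2-1+\nu^2.
\end{gathered}
\end{equation}
Define $z=\langle\nabla\nu,Z\rangle/(1-\nu^2)$ where $\nu^2<1$, and $z=-b/2$
elsewhere. Since $|A_0T|^2=\frac12|A_0|^2|T|^2$, we have
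$|A_0|^2\geq2(z+\frac b2)^2$. Therefore, everywhere on $\Sigma$,
\begin{equation}\label{eq:z}
\begin{gathered}
\langle\nabla\nu,Z\rangle=(1-\nu^2)z,\qquad|\nabla\nu|^2\geq(1-\nu^2)z^2,\\
V\geq2z^2+2bz+a+\nu^2.
\end{gathered}
\end{equation}

Given $0<\ve\leq1$, put
\[
f=\sqrt{\nu^2+\ve},\qquad m=\frac{f^2}{1+\nu^2+2\ve},\qquad y=\frac{z+bm}{f}.
\]
Observe that $m\leq f^2$ and $m\leq\frac12$. Let
$\mathcal Q(\psi)=\int(|\nabla\psi|^2-V\psi^2)$, which is non-negative for
compactly supported $\psi$ by stability.

\begin{lemma}\label{lem:est}
Let $\varphi\geq0$ be a Lipschitz function with compact support. Then
\begin{equation}\label{eq:first}
\mathcal Q(f\varphi)+\ve\int\varphi^2\bigl(y^2+\tfrac a2-\ve\bigr)
\leq\int f^2|\nabla\varphi|^2.
\end{equation}
If moreover $a=0$ and $0<\beta<1$, there is $C>0$, depending only on $\beta$,
such that
\begin{equation}\label{eq:second}
\int\varphi^2f^2\leq C\ve^{-\beta/2}
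\int\bigl(\ve\varphi^2+\varphi^2y^2+|\nabla\varphi|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
From $L\nu=0$ we get $fLf=\ve(V+|\nabla\nu|^2/f^2)$. As
$2+(1-\nu^2)/f^2=1/m$, the inequalities~\eqref{eq:z} give
\[
\frac{fLf}{\ve}\geq\frac{z^2}m+2bz+a+\nu^2
=\frac{(z+bm)^2}{m}-(1+a)m+a+\nu^2\geq y^2+\frac a2-\ve.
\]
Now~\eqref{eq:first} follows from the identity
$\mathcal Q(f\varphi)=\int(f^2|\nabla\varphi|^2-\varphi^2fLf)$.

Suppose $a=0$, so that $b=1$, and consider $G=\nu f^{-\beta}$ as a function of
$\nu$. Its derivative $G'=f^{-\beta-2}(f^2-\beta\nu^2)$ lies in
$(0,f^{-\beta}]$. Using~\eqref{eq:Z}, \eqref{eq:z} and $z=fy-m$, we obtain
\begin{align*}
\dv(GZ)&=G'(1-\nu^2)(fy-m)+\nu^2f^{-\beta}\\
&\geq-f^{1-\beta}|y|-G'f^2+\nu^2f^{-\beta}
\geq f^{-\beta}\bigl(\beta f^2-2\ve-f|y|\bigr).
\end{align*}
Multiply by $\varphi^2$ and integrate by parts. Since $|GZ|\leq f^{1-\beta}$,
\[
\beta\int\varphi^2f^{2-\beta}\leq\int f^{-\beta}
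\bigl(2\ve\varphi^2+\varphi^2f|y|+2\varphi f|\nabla\varphi|\bigr).
\]
By Young's inequality, $\int\varphi^2f^{2-\beta}\leq
C\int f^{-\beta}(\ve\varphi^2+\varphi^2y^2+|\nabla\varphi|^2)$. This
implies~\eqref{eq:second}, because $\sqrt\ve\leq f\leq\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
We may assume $2<\alpha<4$. Write $\mathcal A(r)=\Area(B_r)$. Let $\varphi_r$
equal $1$ on $B_r$ and $0$ outside $B_{2r}$, with $0\leq\varphi_r\leq1$ and
$|\nabla\varphi_r|\leq1/r$. Below, $C$ denotes constants independent of $R$.

If $a>0$, take $\ve=\min\{1,a/4\}$ in~\eqref{eq:first} to get
$\ve^2\mathcal A(R)\leq2R^{-2}\mathcal A(2R)$. Applying this twice gives
$\mathcal A(R)\leq CR^{\alpha-4}\to0$, which is absurd. Hence $a=0$.

Set $\beta=(4-\alpha)/5$. Given $R\geq1$, take $\ve=R^{2\beta-2}$ and put
$I(r)=\int_{B_r}f^2$. For $r\geq R$, inequality~\eqref{eq:first} gives
\[
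\int\varphi_r^2y^2\leq R^{-2\beta}I(2r)+\ve\,\mathcal A(2r).
\]
We insert this in~\eqref{eq:second}. As $\ve^{-\beta/2}\leq R^\beta$ and
$R^{-2}\leq\ve$, we find
\[
I(r)\leq C\bigl(R^{3\beta-2}\mathcal A(2r)+R^{-\beta}I(2r)\bigr),
\qquad r\geq R.
\]
Fix an integer $j\geq2/\beta$ and apply this successively to
$r=2R,4R,\dots,2^jR$. Since $I\leq2\mathcal A$, it follows that
\[
I(2R)\leq C\bigl(R^{3\beta-2}+R^{-j\beta}\bigr)\mathcal A(2^{j+1}R)
\leq CR^{\alpha+3\beta-2}.
\]
Going back to~\eqref{eq:first},
\begin{equation}\label{eq:small}
\mathcal Q(f\varphi_R)\leq R^{-2}I(2R)+\ve^2\mathcal A(2R)
\leq CR^{\alpha+4\beta-4}=CR^{-\beta}.
\end{equation}

Stability provides a function $u>0$ with $Lu=0$~\cite{FCS}, and then
$\mathcal Q(\psi)=\int u^2|\nabla(\psi/u)|^2$ for compactly supported $\psi$.
By~\eqref{eq:small}, $\nabla(f/u)\to0$ in $L^2_{\mathrm{loc}}$ as $R\to\infty$,
while $f\to|\nu|$ uniformly. So $|\nu|/u$ is constant. If the constant is zero,
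$\Sigma$ is a vertical cylinder. Otherwise $\Sigma$ is a complete multigraph
with $4H^2+\kappa=0$, and hence an entire graph by the result recalled in the
Introduction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
We use the model $\R^3$ with the metric
$dx^2+dy^2+(dz+\tau(y\,dx-x\,dy))^2$. An area-minimizing surface
$\Sigma=\partial\Omega$ is complete, orientable, minimal and stable, and we may
assume that it contains the origin. For $R\geq1$, every curve of length less
than $R$ starting at the origin lies in
\[
W_R=\{x^2+y^2<R^2,\ |z|<(1+|\tau|)R^2\}.
\]
The lateral face of $W_R$ has area $4\pi(1+|\tau|)R^3$. Each of the other two
faces has area $\int_{x^2+y^2<R^2}\sqrt{1+\tau^2(x^2+y^2)}\,dx\,dy=O(R^3)$.
Comparing $\Omega$ with $\Omega\smallsetminus W_R$, we get
\[
\Area(B_R)\leq\Area(\Sigma\cap W_R)\leq\Area(\partial W_R)=O(R^3),
\]
so Theorem~\ref{thm:stable} applies. Conversely, a vertical plane or an entire
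minimal graph is a leaf of a foliation of $\Nil_3$ by its translates. The unit
normal of this foliation is divergence-free, and so it calibrates the leaves.
\end{proof}

\end{document}
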